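\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dataset}{\mathcal{D}}
\newcommand{\levset}{\mathcal{L}}
\newcommand{\shape}{\mathcal{S}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rips}{Rips}

\newtheorem*{thma}{Theorem A}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{prob}{Problem}
\newtheorem{alg}{Algorithm}[section]
\numberwithin{equation}{section}

\title{Alpha shapes and the size of approximate \v{C}ech filtrations}
\author{Claude}
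\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every set of $n$ points in a Euclidean space of any dimension, and every $1/n\leq\eps\leq 1$, we construct a filtered complex with $(2+\eps n)^{O(1/\eps)}$ simplices whose persistent homology agrees with that of the \v{C}ech filtration, in all degrees, up to a factor of $1+\eps$. We also construct point sets that require $(2+\eps n)^{\Omega(1/\eps)}$ simplices. This closes a gap left by Choudhary, Kerber and Raghvendra, who obtained polynomial size for a polylogarithmic approximation factor, and a lower bound of $n^{\Omega(\log\log n)}$ for $\eps<1/\log^{1+c}n$. Following an idea of Carlsson and Carlsson, we use Fenchel duality to replace the union of balls by a shape inside the convex hull of the data. The shape can be projected to $O(\eps^{-1}\log n)$ dimensions, fewer than the Johnson--Lindenstrauss lemma requires, and then rounded to a coarse lattice. The matching examples are built from expander codes.
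\end{abstract}

\section{Introduction}

Let $\dataset=\{x_1,\dots,x_n\}\subset\R^d$ be a point cloud, and write
\begin{equation}
\label{eq:union}
\levset(r)=\bigcup_{i=1}^n B_r(x_i)
\end{equation}
for the union of the closed balls of radius $r$ about its points. The persistent homology of this family is computed by the \v{C}ech filtration, which has $2^n-1$ simplices. In applications one only needs the endpoints of the bars up to a small relative error. We call a filtered complex a \emph{$\lambda$-approximation} if its persistent homology is multiplicatively $\lambda$-interleaved with that of $\levset(r)$, in every degree. We will be concerned with the following question.

\begin{prob}
\label{prob:size}
With no restriction on the dimension $d$, determine how many simplices a $(1+\eps)$-approximation needs in the worst case, as a function of $n$ and $\eps$.
\end{prob}

In fixed dimension the dependence on $n$ is linear. This goes back to Sheehy's sparse Rips filtration \cite{sheehy2013}, and for the \v{C}ech filtration see \cite{kerber2013}, the bound $n(1/\eps)^{O(d)}$ of \cite{ckr-digit}, and the bound on persistent Betti numbers in \cite{ekk}. The constants in these results grow at least exponentially with $d$. The dimension-free question was taken up by Choudhary, Kerber and Raghvendra \cite{ckr-perm}. They constructed approximations of size $n^{O(1)}$ with a polylogarithmic factor $\lambda$, which they later reduced in \cite{ckr-cubical}. They also showed that size $n^{\Omega(\log\log n)}$ is necessary when $\eps<1/\log^{1+c}n$, and left open the problem of closing the gap between these two regimes.

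To see where the difficulty lies, consider the following combination of random projection \cite{sheehy2014,lotz} and digitization \cite{ckr-digit}.

\begin{alg}
\label{alg:intro}
Approximate $\levset(r)$ by a union of cubes.
\begin{enumerate}
\item Project $\dataset$ to a random subspace of dimension $m=O(\eps^{-2}\log n)$, which preserves the pairwise distances up to a factor of $1+\eps$.
\item Cover $\R^m$ by a grid of cubes of diameter about $\eps r$.
\item Keep the cubes that meet the ball of radius $r$ about some projected point.
\end{enumerate}
\end{alg}

Comparing volumes shows that Algorithm \ref{alg:intro} keeps $n^{O(\eps^{-2}\log(2/\eps))}$ cubes at each scale, although we have not seen this count recorded. It is wasteful in two ways. The projection has to respect distances to precision $\eps$, which is the source of the factor $\eps^{-2}$. The grid has to fill entire balls, which is the source of the logarithm. In the other direction, the regular simplex of Section \ref{sec:simplex} forces an exponent of order $\eps^{-1/2}$. Neither exponent turns out to be the right one.

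\subsection{Proposed method}

Carlsson and Carlsson \cite{carlsson} showed that a superlevel set of a Gaussian kernel density estimator is homotopy equivalent to a dual \emph{shape}, which is defined by a Legendre transform and lies in the convex hull of the data. Their point is that the shape, unlike the superlevel set, does not grow with the ambient dimension. We apply this idea in the limit of zero bandwidth. Let $F(x)=\max_i(x\cdot x_i-|x_i|^2/2)$, let $F^*$ be its Legendre transform, and set
\begin{equation}
\label{eq:shape}
\alpha(y)=2F^*(y)-|y|^2,\qquad \shape(r)=\{y:\alpha(y)\leq r^2\}\subset\conv(\dataset).
\end{equation}
Concretely, $\alpha(y)$ is the least variance of a probability distribution on $\dataset$ with mean $y$.

The function $\alpha$ is convex up to the term $-|y|^2$. On a set of diameter $\sqrt{\eps}\,r$, it is therefore convex up to an error of order $\eps r^2$. This suggests that the shape only has to be resolved to precision $\sqrt\eps$, where the union of balls had to be resolved to precision $\eps$. Moreover, at that precision the shape is covered by $n^{O(1/\eps)}$ small balls. By projecting and rounding the shape in place of $\levset(r)$, we will prove the first part of the following theorem.

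\begin{thma}
There are absolute constants $C,c>0$ with the following properties. Let $n\geq2$ and $1/n\leq\eps\leq1$, fix a field of coefficients, and set
\[
\kappa=\eps^{-1}\log(2+\eps n).
\]
\begin{enumerate}
\item \label{item:upper} Every set of $n$ points in $\R^d$ has a $(1+\eps)$-approximation with at most $2^{C\kappa}$ simplices, all of dimension at most $C\kappa$. With probability at least $0.9$, one is found by Algorithm \ref{alg:main}, using $d\,2^{C\kappa}$ arithmetic operations and $2^{C\kappa}$ linear feasibility tests.
\item \label{item:lower} There is a set of at most $n$ points for which every $(1+\eps)$-approximation has at least $2^{c\kappa}$ simplices. If $\eps\leq c$, it has that many simplices of a single dimension, which is at least $c\kappa$.
\end{enumerate}
\end{thma}

The answer to Problem \ref{prob:size} is thus $(2+\eps n)^{\Theta(1/\eps)}$. For $\eps\leq 1/n$ it is $2^{\Theta(n)}$, by item \ref{item:lower} at $\eps=1/n$, so that the full \v{C}ech filtration is optimal up to the constant in the exponent. In particular, polynomial size is possible for every fixed $\eps$, and is impossible as soon as $\eps\to0$. No bound depends on the spread of the points, and no skeleton is taken. Item \ref{item:lower} comes from a persistent Betti number, so it applies equally to cell complexes and to towers.

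The geometric object behind item \ref{item:upper} is a tower of cubical complexes in $\R^{O(\kappa)}$, which does not depend on the field. It is described in Section \ref{sec:main}. The simplicial complex is assembled from the barcode of that tower in Section \ref{sec:algorithm}. In Section \ref{sec:examples} we prove item \ref{item:lower}, and deduce that Euclidean Rips filtrations have constant-factor approximations of polynomial size.

\subsection{Sources of the ideas}

The passage to the dual shape is taken from \cite{carlsson}. At zero bandwidth it is a variant of Edelsbrunner's theorem on unions of balls \cite{edelsbrunner}. Lemma \ref{lem:maurey} is Maurey's empirical method \cite{pisier}, and the width estimate in Lemma \ref{lem:project} is due to Bellec \cite{bellec}. Towers of nested cubical lattices appear in \cite{ckr-cubical}, and the restriction to scales near pairwise distances appears in \cite{ckr-digit}. The lower bound uses relaxations of a code in the style of \cite{feldman}, together with the clustering of approximate codewords, a known consequence of expansion that is exploited for instance in \cite{anshu}.

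\section{Notation and preliminaries}

Here we fix terminology and state the results that will be quoted. The points of $\dataset$ are distinct, $|\cdot|$ is the Euclidean norm, and all implied constants are absolute.

\subsection{Computational topology}

Homology is taken over a fixed field. Two persistence modules $\mathbb{M},\mathbb{N}$ indexed by $r>0$ are \emph{$\lambda$-interleaved} if there are natural maps $\mathbb{M}(r)\to\mathbb{N}(\lambda r)$ and $\mathbb{N}(r)\to\mathbb{M}(\lambda r)$ whose composites are the structure maps. In that case
\begin{equation}
\label{eq:rank}
\rank\big(\mathbb{M}(r)\to\mathbb{M}(r')\big)\leq\dim\mathbb{N}(\lambda r)\qquad\text{for } r'\geq\lambda^2r.
\end{equation}

The \v{C}ech complex $\check C(r)$ is the nerve of the balls in \eqref{eq:union}. By the nerve theorem it has the same persistent homology as $\levset(r)$, see \cite{bauer}. We will make repeated use of the following case of the Vietoris--Begle theorem \cite{begle}:
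\begin{quote}
A continuous surjection between compact semialgebraic sets, all of whose fibers are convex, induces an isomorphism on homology.
\end{quote}
Compact semialgebraic sets are triangulable, so the choice of homology theory does not matter here.

\subsection{Random projections}

The Gaussian width of $T\subset\R^d$ is $\omega(T)=\E\sup_{z\in T}g\cdot z$, where $g$ is a standard Gaussian vector. A set of $N$ unit vectors has width at most $\sqrt{2\log N}$. Let $G$ be an $m\times d$ matrix with independent standard Gaussian entries, and let $T=-T$ lie in the ball of radius $\delta$ about the origin. The matrix deviation inequality \cite{liaw} states that for every $u\geq0$,
\begin{equation}
\label{eq:deviation}
\sup_{z\in T}\big||Gz|-\sqrt m\,|z|\big|\leq C_0\big(\omega(T)+u\delta\big)
\end{equation}
with probability at least $1-2e^{-u^2}$, where $C_0$ is an absolute constant.

\subsection{Expander codes}
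\label{sec:codes}

There are absolute constants $D\geq2$, $0<\gamma<1$ and $N_0\geq1/\gamma$ for which the following holds. For each even $N\geq N_0$, there is a family of at most $N/2$ nonempty subsets of $\{1,\dots,N\}$, called \emph{checks}, such that
\begin{enumerate}
\item each check has at most $D$ elements, and each index lies in at most $D$ checks;
\item every set of $e\leq\gamma N$ indices meets at least $e$ checks in an odd number of elements.
\end{enumerate}
This is the unique neighbor property of a random biregular bipartite graph of large constant degree, as used by Sipser and Spielman \cite{sipser}. Taking $e=1$ shows that each index lies in some check.

A vector $s\in\{\pm1\}^N$ \emph{violates} a check if the product of its entries over that check is $-1$. The code $\code\subset\{\pm1\}^N$ consists of the vectors that violate no check, so that $|\code|\geq2^{N/2}$. If $s$ differs from a codeword in $e\leq\gamma N$ places, then $s$ violates at least $e$ checks. In particular, distinct codewords differ in more than $\gamma N$ places.

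\section{Rounded shapes of point clouds}
\label{sec:main}

We now define the cubical tower and prove that it approximates $\levset(r)$. It is convenient to lift the shape to the simplex $\Delta\subset\R^n$ of probability vectors. For $w\in\Delta$, let
\[
p(w)=\sum_iw_ix_i,\qquad v(w)=\sum_iw_i|x_i-p(w)|^2
\]
be the mean and the variance, and let
\[
W(r)=\{w\in\Delta:v(w)\leq r^2\},
\]
so that $\shape(r)=p(W(r))$. We have the usual identities
\begin{align}
\label{eq:bias}
\sum_iw_i|x_i-y|^2&=v(w)+|p(w)-y|^2,\\
\label{eq:total}
v\Big(\sum_a\lambda_aw^a\Big)&=\sum_a\lambda_av(w^a)+\frac12\sum_{a,b}\lambda_a\lambda_b\,|p(w^a)-p(w^b)|^2,
\end{align}
for any $y\in\R^d$ and any convex combination of vectors $w^a\in\Delta$.

Fix an integer $k\geq4$, and set
\begin{equation}
\label{eq:params}
\delta=k^{-1/2},\qquad \theta=\sqrt{1+8\delta^2},\qquad m=\big\lceil C_1k\log(2+n/k)\big\rceil,
\end{equation}
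where $C_1\geq 2$ is the absolute constant from Lemma \ref{lem:project}. Let $\Gamma=G/\sqrt m$ with $G$ as in \eqref{eq:deviation}, and let $\phi=\Gamma p:\Delta\to\R^m$, which is an affine map. Let $Y\subset\Delta$ be the set of vectors whose entries are multiples of $1/k$, and define a finite union of polytopes
\begin{equation}
\label{eq:V}
V(r)=\bigcup_{u\in Y}\Big\{w\in\Delta:\sum_iw_i|x_i-p(u)|^2\leq(1+2\delta^2)r^2\Big\}.
\end{equation}
This will serve as a computable substitute for $W(r)$.

A \emph{face} of the lattice $\ell\Z^m$ is a product $Q$ of $m$ factors, each of which is a vertex $\{a\ell\}$ or an edge $[a\ell,(a+1)\ell]$ with $a\in\Z$. The \emph{dual face} $Q^*$ is obtained by making the replacements
\[
\{a\ell\}\mapsto[(a-\tfrac12)\ell,(a+\tfrac12)\ell],\qquad [a\ell,(a+1)\ell]\mapsto\{(a+\tfrac12)\ell\}
\]
in each factor. Duality reverses inclusions, and $Q^*$ has diameter at most $\ell\sqrt m$. Every point of $Q$ is within $\ell\sqrt m/2$ of every point of $Q^*$.

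\begin{defn}
\label{def:tower}
For $j\in\Z$, let $r_j=\theta^j$, and let $\ell_j$ be the largest integer power of $3$ with $\ell_j\sqrt m\leq\delta r_j$. The \emph{rounded shape} $X_j$ is the cubical complex consisting of the faces $Q$ of $\ell_j\Z^m$ for which $Q^*$ meets $\phi(V(r_j))$.
\end{defn}

Since $\theta\leq\sqrt3$, the ratio $\ell_{j+1}/\ell_j$ is either $1$ or $3$. In the first case, let $\pi_j$ be the identity map of $\R^m$. In the second, let $\pi_j$ act in each coordinate by sending the points of $\ell_j\Z$ to the nearest point of $\ell_{j+1}\Z$, and interpolating linearly. Then $\pi_j$ maps each face $Q$ onto a face of $\ell_{j+1}\Z^m$, and
\begin{equation}
\label{eq:nested}
Q^*\subset\pi_j(Q)^*.
\end{equation}
To check this, take $m=1$, $\ell_j=1$ and $\ell_{j+1}=3$. The vertices and edges contained in $[3b-1,3b+1]$ are sent to $\{3b\}$, and their duals lie in $[3b-\frac32,3b+\frac32]$. The edge $[3b+1,3b+2]$ is sent to $[3b,3b+3]$, which has the same midpoint. Since $V(r)$ increases with $r$, it follows from \eqref{eq:nested} that $\pi_j(X_j)\subset X_{j+1}$.

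\begin{thm}
\label{thm:tower}
With probability at least $0.9$, the following hold simultaneously for all $j\in\Z$.
\begin{enumerate}
\item \label{item:size} The complex $X_j$ has $2^{O(m)}$ faces.
\item \label{item:chain} There is a sequence of linear maps
\begin{equation}
\label{eq:chain}
\cdots\to H_*(\levset(r_j))\to H_*(X_j)\to H_*(\levset(r_{j+1}))\to H_*(X_{j+1})\to\cdots
\end{equation}
in which the composite of any two consecutive arrows is induced by the inclusion $\levset(r_j)\subset\levset(r_{j+1})$, or by $\pi_j$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:tower}}

The proof is divided into five lemmas. The first is the zero bandwidth form of the homotopy equivalence in \cite{carlsson}, for which we only need the statement in homology.

\begin{lemma}
\label{lem:dual}
There are isomorphisms $H_*(\levset(r))\cong H_*(W(r))$ which commute with the maps induced by inclusion.
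\end{lemma}

\begin{proof}
Consider the increasing family of compact semialgebraic sets
\[
\Omega(r)=\Big\{(y,w)\in\R^d\times\Delta:\sum_iw_i|x_i-y|^2\leq r^2\Big\}.
\]
For fixed $y$ the inequality is linear in $w$, and it has a solution exactly when $y\in\levset(r)$. For fixed $w$ it defines a ball by \eqref{eq:bias}, which is nonempty exactly when $w\in W(r)$. The two projections are therefore surjections onto $\levset(r)$ and $W(r)$ with convex fibers.
\end{proof}

\begin{lemma}
\label{lem:maurey}
For each $w\in\Delta$, there is a $u\in Y$ with
\[
|p(u)-p(w)|^2\leq2\delta^2v(w),\qquad v(u)\leq2v(w).
\]
Consequently $W(r)\subset V(r)$, and $v\leq(1+2\delta^2)r^2\leq\frac32r^2$ on $V(r)$.
\end{lemma}

\begin{proof}
Let $u$ be the empirical distribution of $k$ independent samples from $w$. We have $\E|p(u)-p(w)|^2=v(w)/k$ and $\E\,v(u)\leq v(w)$. Some outcome therefore satisfies $k|p(u)-p(w)|^2+v(u)\leq2v(w)$. The last two statements now follow from \eqref{eq:bias} and \eqref{eq:V}.
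\end{proof}

The next lemma says that a single projection is nearly injective on the shape at every scale.

\begin{lemma}
\label{lem:project}
If $C_1$ is large enough, the following holds with probability at least $0.9$. For all $\sigma>0$ and all $w,w'\in W(\sigma)$, the vector $z=p(w)-p(w')$ satisfies
\begin{equation}
\label{eq:project}
\big||\Gamma z|-|z|\big|\leq\tfrac14|z|+\delta\sigma.
\end{equation}
\end{lemma}

\begin{proof}
For each $i$, let $K_i$ be the convex hull of the unit vectors $\pm(x_a-x_i)/|x_a-x_i|$ for $a\neq i$, and let $T_i=K_i\cap B_\delta(0)$.

We first bound the width of $T_i$. Any $z\in T_i$ is the expectation of a random average $\hat z$ of $k$ independent generators of $K_i$, and $\E|\hat z|^2\leq|z|^2+1/k\leq2\delta^2$. Let $U_i$ be the set of unit vectors in the directions of the nonzero averages of $k$ generators. It is symmetric, and it has at most $\binom{2n+k}{k}$ elements. For every $g\in\R^d$ we have
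\[
g\cdot z=\E\,(g\cdot\hat z)\leq\sqrt2\,\delta\max_{y\in U_i}g\cdot y.
\]
It follows that $\omega(T_i)^2\leq4\delta^2\log\binom{2n+k}{k}$, and we have
\begin{equation}
\label{eq:binom}
\log n\leq\log\binom{2n+k}{k}=O\big(k\log(2+n/k)\big).
\end{equation}
Now apply \eqref{eq:deviation} to each $T_i$ with $u^2=\log(20n)$, and take a union bound. For $C_1$ large, we find that with probability at least $0.9$, we have $\big||\Gamma z|-|z|\big|\leq\delta/4$ for all $i$ and all $z\in T_i$. A vector of $K_i$ that is longer than $\delta$ can be rescaled to length $\delta$ within $K_i$. By homogeneity, we obtain
\begin{equation}
\label{eq:gauge}
\big||\Gamma z|-|z|\big|\leq\tfrac14\max(|z|,\delta t)\qquad\text{for all } t\geq0\text{ and } z\in tK_i.
\end{equation}

Given $w,w'\in W(\sigma)$, choose $i$ with $|x_i-p(w)|\leq\sigma$. Then $z=\sum_a(w_a-w'_a)(x_a-x_i)$ lies in $tK_i$, where
\[
t=\sum_aw_a|x_a-x_i|+\sum_aw'_a|x_a-x_i|\leq2\sigma+(2\sigma+|z|)
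\]
by the triangle and Cauchy--Schwarz inequalities. Thus $\max(|z|,\delta t)\leq|z|+4\delta\sigma$, and \eqref{eq:gauge} gives the result.
\end{proof}

From now on we assume that $\Gamma$ satisfies \eqref{eq:project}. For a face $Q$ of $\ell_j\Z^m$, let
\[
A_j(Q)=V(r_j)\cap\phi^{-1}(Q^*),
\]
which is nonempty exactly when $Q$ is a face of $X_j$. These sets are convex up to a small change of radius.

\begin{lemma}
\label{lem:convex}
We have $\conv A_j(Q)\subset W(r_{j+1})\cap\phi^{-1}(Q^*)$.
\end{lemma}

\begin{proof}
The set $\phi^{-1}(Q^*)$ is convex, so we only need to bound the variance. Write $r=r_j$, let $w,w'\in A_j(Q)$, and let $z=p(w)-p(w')$. Then $|\Gamma z|\leq\ell_j\sqrt m\leq\delta r$. By Lemma \ref{lem:maurey} we may take $\sigma=\frac54r$ in \eqref{eq:project}, which gives $\frac34|z|\leq\frac94\delta r$, or $|z|\leq3\delta r$. By \eqref{eq:total}, any convex combination of points of $A_j(Q)$ has variance at most
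\[
(1+2\delta^2)r^2+\tfrac92\delta^2r^2\leq\theta^2r^2.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:count}
For each face $Q$ of $X_j$, there is a $u\in Y$ such that $Q$ lies within distance $12.5\,\ell_j\sqrt m$ of $\phi(u)$. The number of faces of $\ell_j\Z^m$ with this property is at most $108^m|Y|$.
\end{lemma}

\begin{proof}
Write $r=r_j$ and $\ell=\ell_j$, and choose $w\in A_j(Q)$. Lemma \ref{lem:maurey} gives $u\in Y$ with $|p(u)-p(w)|\leq\sqrt3\,\delta r$ and $v(u)\leq3r^2$. Taking $\sigma=\sqrt3\,r$ in \eqref{eq:project}, we find
\[
|\phi(u)-\phi(w)|\leq\tfrac94\sqrt3\,\delta r\leq4\delta r\leq12\,\ell\sqrt m.
\]
Since $\phi(w)\in Q^*$, the first statement follows.

For the second, consider the lattice points within distance $12.5\,\ell\sqrt m$ of $\phi(u)$. The cubes of side $\ell$ centered at these points have disjoint interiors, and lie in a ball of radius $13\,\ell\sqrt m$. That ball has volume at most $(13\sqrt{2\pi e}\,\ell)^m\leq(54\ell)^m$, so there are at most $54^m$ such points. Each of them is the lowest vertex of $2^m$ faces.
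\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Item \ref{item:size} follows from Lemma \ref{lem:count}, because $|Y|=\binom{n+k-1}{k}=2^{O(m)}$ by \eqref{eq:binom}.

For item \ref{item:chain}, define two compact semialgebraic subsets of $\Delta\times\R^m$ by
\[
E_j=\bigcup_Q\big(W(r_j)\cap\phi^{-1}(Q^*)\big)\times Q,\qquad
\hat E_j=\bigcup_Q\big(\conv A_j(Q)\big)\times Q,
\]
where $Q$ runs over the faces of $\ell_j\Z^m$. Only finitely many terms are nonempty. By Lemma \ref{lem:maurey} we have $E_j\subset\hat E_j$. By Lemma \ref{lem:convex} and \eqref{eq:nested}, the map $(w,t)\mapsto(w,\pi_j(t))$ sends $\hat E_j$ into $E_{j+1}$. This gives a sequence of continuous maps
\begin{equation}
\label{eq:spaces}
\cdots\to E_j\to\hat E_j\to E_{j+1}\to\hat E_{j+1}\to\cdots.
\end{equation}

The first projection maps $E_j$ onto $W(r_j)$. Its fiber over $w$ is the union of the faces $Q$ with $\phi(w)\in Q^*$. In each coordinate there is a largest vertex or edge with this property, so the union is a single face, and is convex. The second projection maps $\hat E_j$ onto $X_j$. Its fiber over $t$ is the union of the sets $\conv A_j(Q)$ for $Q\ni t$. Since duality reverses inclusions, this union equals $\conv A_j(Q_t)$, where $Q_t$ is the smallest face containing $t$, and so it is convex as well. Hence
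\[
H_*(E_j)\cong H_*(W(r_j)),\qquad H_*(\hat E_j)\cong H_*(X_j).
\]
In \eqref{eq:spaces}, the composite $E_j\to E_{j+1}$ covers the inclusion $W(r_j)\subset W(r_{j+1})$, and the composite $\hat E_j\to\hat E_{j+1}$ covers $\pi_j$. Taking homology and applying Lemma \ref{lem:dual} gives \eqref{eq:chain}.
\end{proof}

\begin{remark}
Approximate versions of the nerve theorem usually incur one error for each degree of homology. That does not happen here, because the error in \eqref{eq:total} does not depend on how many points are being averaged. This is why all degrees can be treated at once.
\end{remark}

\subsection{Algorithm for generating finite complexes}
\label{sec:algorithm}

The tower has infinitely many levels, but only a few of them are needed. Let $J$ be the set of those $j$ for which some pairwise distance $|x_a-x_b|$ lies in $(r_j,2r_j]$. Since $\log\theta$ is of order $1/k$, we have $|J|=O(n^2k)$. The following replaces Algorithm \ref{alg:intro}.

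\begin{alg}
\label{alg:main}
Construct a $(1+\eps)$-approximation.
\begin{enumerate}
\item Set $k=\lceil4/\eps\rceil$, define $\delta,\theta,m$ by \eqref{eq:params}, and sample $\Gamma$.
\item For each $j\in J$, list the candidate faces from Lemma \ref{lem:count}. Determine which of them belong to $X_j$, using one linear feasibility test for each polytope in \eqref{eq:V}.
\item \label{item:barcode} For each $q\geq1$, let $\mathbb{N}_j=H_q(X_j)$ for $j\in J$, and $\mathbb{N}_j=0$ otherwise. Let the map $\mathbb{N}_j\to\mathbb{N}_{j+1}$ be induced by $\pi_j$ if $j,j+1\in J$, and be zero otherwise. Compute the barcode of the module given by $\mathbb{N}(r)=\mathbb{N}_j$ for $r_j\leq r<r_{j+1}$.
\item Start with a minimum spanning tree of $\dataset$, in which each edge enters at half its length. For each bar $[a,b)$ of degree $q$ found in step \ref{item:barcode}, attach the boundary of a new $(q+1)$-simplex to the vertex $x_1$ at time $a$, and fill it in at time $b$. Return this filtered complex.
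\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem A, item \ref{item:upper}]
We have $\theta^2\leq1+2\eps$, so that $\theta\leq1+\eps$. Since $4/\eps\leq k\leq5/\eps$, we also have $m=O(\kappa)$. Assume that $\Gamma$ satisfies \eqref{eq:project}.

The output has the same degree zero barcode as the spanning tree, which is that of $\levset(r)$. Fix $q\geq1$, and let $\mathbb{M}(r)=H_q(\levset(r))$. The output has barcode $\mathbb{N}$ in degree $q$, so we must show that $\mathbb{M}$ and $\mathbb{N}$ are $\theta$-interleaved.

Suppose that $j\notin J$. Then the relation $|x_a-x_b|\leq r_j$ is transitive. Each of its classes is contained in a ball of radius $r_j$, and points in different classes are more than $2r_j$ apart. Therefore $\check C(r_j)$ is a disjoint union of simplices, and $\mathbb{M}(r_j)=0$. It follows that we may replace $H_q(X_j)$ by zero in \eqref{eq:chain} for all $j\notin J$. The result is a sequence
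\[
\cdots\to\mathbb{M}(r_j)\to\mathbb{N}_j\to\mathbb{M}(r_{j+1})\to\mathbb{N}_{j+1}\to\cdots
\]
whose consecutive composites are the structure maps of $\mathbb{M}$ and $\mathbb{N}$. For $r_j\leq r<r_{j+1}$, the required interleaving is given by
\[
\mathbb{M}(r)\to\mathbb{M}(r_{j+1})\to\mathbb{N}_{j+1}=\mathbb{N}(\theta r),\qquad
\mathbb{N}(r)=\mathbb{N}_j\to\mathbb{M}(r_{j+1})\to\mathbb{M}(\theta r).
\]

The number of bars is at most the total number of faces of the complexes $X_j$ for $j\in J$. This is $2^{O(m)}$, since $|J|=2^{O(m)}$ by \eqref{eq:binom}. Each bar is finite and has degree at most $m$, so it contributes fewer than $2^{m+2}$ simplices, of dimension at most $m+1$.

Finally, the ambient dimension only enters in computing the vectors $\Gamma x_i$ and the pairwise distances, which determine the coefficients in \eqref{eq:V}. The candidate faces can be listed one coordinate at a time. Each feasibility test has $n$ nonnegative variables and $O(m)$ further constraints, and step \ref{item:barcode} is linear algebra on $2^{O(m)}$ cells.
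\end{proof}

\section{Examples}
\label{sec:examples}

We now turn to point clouds with many long bars. By \eqref{eq:rank}, it is enough to exhibit radii $r_-<r_+$ with $r_+\geq(1+\eps)^2r_-$ for which the map $H_q(\levset(r_-))\to H_q(\levset(r_+))$ has large rank.

\subsection{The regular simplex}
\label{sec:simplex}

Let $\dataset$ be the standard basis of $\R^n$, and let $2\leq q<n$. Any $q$ of its points have circumradius $\sqrt{1-1/q}$, so the \v{C}ech filtration adds one skeleton at a time. In degree $q-1$ there are $\binom{n-1}{q}$ bars, whose endpoints have ratio $(1-q^{-2})^{-1/2}$. This allows us to take $q$ of order $\eps^{-1/2}$, but no larger. The trouble is that each class is destroyed by a small change in a single coordinate. To do better, we need classes that can only be destroyed by changing a constant fraction of the coordinates.

\subsection{Voids from expander codes}

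We use the constants and the code $\code$ of Section \ref{sec:codes}, and we set
\[
\zeta=\frac{\gamma}{200D^3},\qquad \eta=\frac{\zeta}{4\sqrt D}.
\]
Let $N\geq N_0$ be even, and let $b$ be an integer with $1\leq b\leq N/2$. Divide the checks into $L\leq N/b$ groups, each containing at most $b$ checks. Let $I_l$ be the union of the checks in the $l$th group. Then $|I_l|\leq Db$, and each index lies in at least one and at most $D$ of the sets $I_l$.

Let $P_l\subset[-1,1]^{I_l}$ be the convex hull of the origin and the restrictions of the codewords to $I_l$. Its support function $h_l$ is nonnegative, and has Lipschitz constant at most $\sqrt{Db}$. Choose an $\eta$-net $\mathcal{U}_l$ in the unit sphere of $\R^{I_l}$ with at most $(3/\eta)^{Db}$ elements. Let $\rho=\eta\sqrt{Db}$, and define
\begin{equation}
\label{eq:K}
K=\big\{x\in\R^N:u\cdot x_{I_l}\leq h_l(u)+\rho\ \text{ for all $l$ and all } u\in\mathcal{U}_l\big\}.
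\end{equation}
This polytope has few facets, and it contains the code. The next lemma shows that the codewords lie on separate spikes.

\begin{lemma}
\label{lem:spikes}
If $x\in K$ and $|x|\geq(1-\zeta)\sqrt N$, then $|x-\xi|\neq\sqrt{\gamma N}$ for every $\xi\in\code$.
\end{lemma}

\begin{proof}
Let $z^l$ be the point of $P_l$ nearest to $x_{I_l}$, and let $t_l=|x_{I_l}-z^l|$. If $t_l>0$, then $t_l=u_0\cdot x_{I_l}-h_l(u_0)$ for some unit vector $u_0$. Replacing $u_0$ by a point of the net and using $|x_{I_l}|\leq\sqrt{Db}+t_l$, we get
\[
t_l\leq\rho+\eta|x_{I_l}|+\eta\sqrt{Db}\leq3\rho+\eta t_l.
\]
Thus $t_l\leq4\rho$ for every $l$, and
\begin{equation}
\label{eq:local}
\sum_lt_l^2\leq16\eta^2DN=\zeta^2N.
\end{equation}

Let $\hat x$ be the point of $[-1,1]^N$ nearest to $x$, and let $s\in\{\pm1\}^N$ be a vector of signs of $x$. Since the sets $I_l$ cover all indices, \eqref{eq:local} gives $|x-\hat x|\leq\zeta\sqrt N$, so that $|\hat x|\geq(1-2\zeta)\sqrt N$. Then
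\[
|s-\hat x|^2=\sum_i(1-|\hat x_i|)^2\leq N-|\hat x|^2\leq4\zeta N,
\]
and therefore $|s-x|\leq3\sqrt{\zeta N}$.

We next bound the number $\nu$ of checks violated by $s$. Suppose that $s$ violates a check $g$ in the $l$th group. The inequality $\sum_{i\in g}s_iz_i\leq|g|-1$ holds when $z$ is a codeword or the origin, so it holds for $z=z^l$. By Cauchy--Schwarz, we have $\sum_{i\in g}(s_i-z^l_i)^2\geq1/D$. Summing over the violated checks, and recalling that each index lies in at most $D$ checks and at most $D$ sets $I_l$, we obtain
\[
\nu\leq D^2\sum_l|s_{I_l}-z^l|^2\leq2D^2\Big(D|s-x|^2+\sum_lt_l^2\Big)\leq20D^3\zeta N.
\]

Now suppose that $s$ and $\xi$ differ in $e$ places, so that $|s-\xi|=2\sqrt e$. If $e\leq\gamma N$, then $e\leq\nu$, and
\[
|x-\xi|\leq\big(3+2\sqrt{20D^3}\big)\sqrt{\zeta N}\leq12\sqrt{D^3\zeta N}<\sqrt{\gamma N}.
\]
If $e>\gamma N$, then $|x-\xi|>2\sqrt{\gamma N}-3\sqrt{\zeta N}>\sqrt{\gamma N}$.
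\end{proof}

Our point cloud is obtained by lifting the polar of $K$ to a sphere. Let $A\subset\R^N$ consist of the origin and the vectors $\rho u/(h_l(u)+\rho)$, for all $l$ and all $u\in\mathcal{U}_l$. These vectors lie in the unit ball, and $K=\{x:a\cdot x\leq\rho\text{ for all }a\in A\}$. Define
\begin{equation}
\label{eq:cloud}
\dataset=\Big\{\big(a,\pm\sqrt{1-|a|^2}\big):a\in A\Big\}\subset S^N\subset\R^{N+1}.
\end{equation}

\begin{lemma}
\label{lem:voids}
For the point cloud \eqref{eq:cloud}, there are radii $0<r_-<r_+$ with
\[
\frac{r_+^2}{r_-^2}\geq1+\frac{\zeta^3b}{32N},\qquad
\rank\big(H_{N-1}(\levset(r_-))\to H_{N-1}(\levset(r_+))\big)\geq2^{N/2}-1.
\]
\end{lemma}

\begin{proof}
For $y\in S^N$, let $h(y)=\max_{x\in\dataset}x\cdot y$. For $0<r<1$ and $t\geq0$, we have $ty\in\levset(r)$ exactly when $t^2-2th(y)+1-r^2\leq0$. The solutions form an interval of positive numbers, which is nonempty exactly when $y$ lies in
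\[
\Sigma(r)=\big\{y\in S^N:h(y)\geq\sqrt{1-r^2}\big\}.
\]
Radial projection therefore gives natural isomorphisms $H_*(\levset(r))\cong H_*(\Sigma(r))$.

Let $\tau=\rho/\sqrt N$, so that $\tau^2=\zeta^2b/(16N)$, and set
\[
\tau_-=(1+\zeta/2)\tau,\qquad\tau_+=(1+\zeta/4)\tau,\qquad r_\pm=\sqrt{1-\tau_\pm^2}.
\]
Note that $\tau_-^2\leq\zeta/2$. We have $r_+^2/r_-^2\geq1+\tau_-^2-\tau_+^2\geq1+\zeta\tau^2/2$, which is the first claim. For $\xi\in\code$, the point $y_\xi=(\xi/\sqrt N,0)$ has $h(y_\xi)\leq\tau$, because $\xi\in K$. Thus it lies outside $\Sigma(r_+)$.

We claim that the points $y_\xi$ lie in distinct components of $S^N\setminus\Sigma(r_-)$. Write a point of this set as $y=(y',y'')\in\R^N\times\R$, and let
\[
\psi(y)=\frac{\rho\,y'}{\tau_-}=\frac{\sqrt N\,y'}{1+\zeta/2}.
\]
Since $h(y)<\tau_-$ and both signs occur in \eqref{eq:cloud}, we have $a\cdot y'<\tau_-$ for all $a\in A$. In other words, $\psi(y)\in K$. Since $0\in A$, we also have $|y''|<\tau_-$, and so
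\[
|\psi(y)|\geq\frac{\sqrt{1-\tau_-^2}}{1+\zeta/2}\sqrt N\geq\frac{1-\zeta/2}{1+\zeta/2}\sqrt N\geq(1-\zeta)\sqrt N.
\]
By Lemma \ref{lem:spikes}, the image of $\psi$ misses the sphere of radius $\sqrt{\gamma N}$ about each codeword. Now $\psi(y_\xi)$ is within $\zeta\sqrt N/2<\sqrt{\gamma N}$ of $\xi$, while distinct codewords are more than $2\sqrt{\gamma N}$ apart. The sphere about $\xi$ therefore separates $\psi(y_\xi)$ from $\psi(y_{\xi'})$ for every other codeword $\xi'$, which proves the claim.

It follows that the map $\tilde H_0(S^N\setminus\Sigma(r_+))\to\tilde H_0(S^N\setminus\Sigma(r_-))$ has rank at least $|\code|-1$. By Alexander duality, it is the transpose of $H_{N-1}(\Sigma(r_-))\to H_{N-1}(\Sigma(r_+))$.
\end{proof}

\begin{proof}[Proof of Theorem A, item \ref{item:lower}]
Define the absolute constants
\[
c_0=\zeta^3/480,\qquad\eps_0=c_0/(N_0+4),\qquad\Lambda=4(3/\eta)^D.
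\]
First suppose that $\Lambda/n\leq\eps\leq\eps_0$. Let $b=\lfloor\log(\eps n)/\log\Lambda\rfloor\geq1$, and let $N$ be the largest even integer not exceeding $c_0b/\eps$. Then $N\geq\max(N_0,2b)$, and $N\geq c_0b/(2\eps)=\Omega(\kappa)$. Since $L\leq N/b\leq1/\eps$, the point cloud \eqref{eq:cloud} has size
\[
|\dataset|\leq2+2L(3/\eta)^{Db}\leq\Lambda^b/\eps\leq n.
\]
The radii from Lemma \ref{lem:voids} satisfy $r_+^2/r_-^2\geq1+15\eps\geq(1+\eps)^4$. By \eqref{eq:rank}, every $(1+\eps)$-approximation has at least $2^{N/2}-1$ simplices of dimension $N-1$, as required.

Next suppose that $1/n\leq\eps<\Lambda/n\leq\eps_0$. Then $\kappa=O(n)$, and we may use the example for the larger value $\Lambda/n$ in place of $\eps$, which has $N=\Omega(n)$. These two cases include every $\eps$ with $1/n\leq\eps\leq\eps_0/\Lambda$.

In the remaining cases, either $\eps>\eps_0$ or $n<\Lambda/\eps_0$, so that $\kappa=O(\log n)$. Here it suffices to observe that an approximation for any $n$ distinct points must have at least $n$ vertices.
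\end{proof}

\begin{remark}
\label{rem:degree}
By the stability of barcodes \cite{lesnick}, a bar with endpoint ratio greater than $(1+\eps)^2$ is matched with a bar of any $(1+\eps)$-approximation. Theorem A and its proof therefore also answer two extremal questions, for $1/n\leq\eps\leq c$. The largest possible number of bars of ratio greater than $1+\eps$ in the \v{C}ech barcode of $n$ points is $2^{\Theta(\kappa)}$, and the largest degree in which one can occur is $\Theta(\kappa)$. In particular, the dimension $m$ in Theorem \ref{thm:tower} cannot be lowered by more than a constant factor.
\end{remark}

\subsection{Rips filtrations}

In our last example we consider the complex $\Rips(r)$, which consists of the subsets of $\dataset$ of diameter at most $2r$. Here too the polylogarithmic factors of \cite{ckr-perm,ckr-cubical} can be replaced by a constant for Euclidean data, but the constant cannot be taken close to $1$.

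\begin{cor}
\label{cor:rips}
For every fixed $\lambda>2^{1/4}$, the Rips filtration of $n$ points in any Euclidean space is $\lambda$-interleaved in homology with a filtered complex of size $n^{O_\lambda(1)}$. For $\lambda<(3/2)^{1/4}$ and $n$ divisible by $3$, there are point sets that require size at least $2^{n/3}$.
\end{cor}

\begin{proof}
By Jung's theorem, we have $\check C(r)\subset\Rips(r)\subset\check C(\sqrt2\,r)$. Thus $\Rips(r)$ is $2^{1/4}$-interleaved with $\check C(2^{1/4}r)$, and the first statement follows from Theorem A.

For the second, take $n/3$ mutually orthogonal planes through the origin, and inscribe an equilateral triangle in the unit circle of each one. For $\sqrt2\leq2r<\sqrt3$, the Rips complex is the join of $n/3$ copies of a three-point set, whose top reduced Betti number is $2^{n/3}$. Now apply \eqref{eq:rank}.
\end{proof}

We do not know where between these two constants the transition for Rips filtrations occurs.

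\end{document}
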